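\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,array}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{defn}{Definition}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\btheta}{\boldsymbol{\theta}}

\begin{document}
\title{On a Scaling Proof of the Convexity of Symbol Error Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loyka, Kostina and Gagnon showed that the symbol error rate of a decoder with center-convex decision regions is convex in the SNR whenever the noise power density is non-increasing around the region boundaries. In the AWGN channel, this gives the sharp high-SNR threshold $(n-2)/d_{\min}^2$. A more elementary proof of their theorem is presented. When the SNR runs through a geometric progression, the successive drops in the error rate are the probabilities of shells that are scaled copies of one another, and convexity follows by comparing each shell with the next. The only fact of multivariate calculus needed is that scaling by $c$ multiplies volume by $c^n$. The comparison uses no spherical coordinates, no parameterization of the boundary and no derivatives. With one exponent changed, it also gives the known bounds in signal amplitude and noise power, under Gaussian and spherically-invariant noise.
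\end{abstract}

\begin{IEEEkeywords}
Convexity/concavity, symbol error rate, maximum-likelihood decoding, scaling, unimodal noise, spherically-invariant noise.
\end{IEEEkeywords}

\section{Introduction}

Whether an optimization problem can be solved reliably often comes down to whether it is convex \cite{Boyd}. In power allocation, time sharing and jamming problems, the function to be optimized is an error rate. For most multidimensional constellations and codes this function has no usable formula, so its convexity has to be deduced from the geometry of the decoder.

Binary detection was analyzed from this point of view in \cite{Azizoglu}. Arbitrary $n$-dimensional constellations under maximum-likelihood (ML) decoding in the AWGN channel were treated in \cite{Loyka-10}. There, the symbol error rate (SER) was shown to be convex at every SNR for $n\le 2$, and above $(n+\sqrt{2n})/d_{\min}^2$ in general. A different route was taken in \cite{Rajan}, where the decision regions are decomposed using simplicial cones and the SER is written as a power of the SNR times a completely monotone function. Loyka, Kostina and Gagnon \cite{Loyka-13} then obtained the sharp threshold $(n-2)/d_{\min}^2$, as a case of a general theorem that covers arbitrary noise densities and all center-convex decoders. Their proof, the simplest one we know of, differentiates the SER twice in spherical coordinates.

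The present paper proves this theorem by rescaling alone. Multiplying the SNR by $\lambda$ enlarges the normalized decision region by the factor $\sqrt{\lambda}$. An SNR interval then becomes $\lambda$ times longer, while the set of noise vectors that become correctable over this interval becomes at most $\lambda$ times more probable. Hence the error rate curve can only flatten.

The closest earlier idea is the $\alpha$-unimodality of Olshen and Savage \cite{Olshen}. They call a random vector $\bz$ $\alpha$-unimodal if $t^{\alpha}E\{g(t\bz)\}$ is non-decreasing in $t>0$ for every bounded measurable $g\ge0$. For a density $f$, this amounts to $|\bx|^{n-\alpha}f(\bx)$ being non-increasing along entire rays. Our key inequality \eqref{eq:key} is their defining inequality, localized to a shell. Under their global condition, convexity also follows from their representation theorem and known facts about Minkowski functionals \cite{DJ} (see \cite{Paul} for a recent use). However, the global condition with $\alpha=2$ fails for Gaussian noise when $n\ge3$, which is exactly when there is a threshold to find. Passing from a grid to convexity on an interval is a classical device \cite[Ch.~III]{HLP}. No result of these works is used in the proofs below.

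This paper contributes the following:

$\bullet$ \ The main theorem of \cite{Loyka-13}, in both its general and its Gaussian form, is derived from one linear substitution and an elementary limit.

$\bullet$ \ The argument makes no smoothness assumption on the noise density and treats bounded and unbounded regions alike.

$\bullet$ \ The bounds in SNR, signal amplitude and noise power, proved one at a time in \cite{Loyka-13}, are obtained as three values of one exponent.

Table \ref{tab1} shows where each statement is proved. Theorem numbers for \cite{Loyka-13} refer to its arXiv version.

\begin{table}[htbp]
\caption{Convexity properties of the SER proved in this paper.}
\label{tab1}
\begin{center}
\begin{tabular}{|p{3.1in}|p{1.5in}|p{1in}|}
\hline
\textbf{Scenario} & \textbf{In \cite{Loyka-13}} & \textbf{Here}\\
\hline
AWGN: high/low SNR bounds, their sharpness, inflection points & Theorem 2 & Theorem \ref{thm:awgn}\\
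\hline
Arbitrary density: convexity on an SNR interval & Theorem 3 & Theorem \ref{thm:main}\\
\hline
Arbitrary density: sign of $P_e''$ at one SNR & Theorem 3 & Corollary \ref{cor:point}\\
\hline
Arbitrary density: convexity in signal amplitude & Theorem 7 & Theorem \ref{thm:alpha}\\
\hline
AWGN and spherically-invariant noise: bounds in SNR, amplitude and noise power & Theorems 5, 6, 8, 12, 13 & Corollary \ref{cor:sirp}\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{System Model}

One of $M\ge2$ points $\bs_1,\dots,\bs_M\in\mathbb{R}^n$ is transmitted, and the receiver observes
\begin{equation}
\br=\bs+\bz/\sqrt{\gamma},
\end{equation}
where $\gamma>0$ is the SNR and the normalized noise $\bz$ has a fixed density $f$. In the AWGN channel, $f(\bx)=(2\pi)^{-n/2}e^{-|\bx|^2/2}$, where $|\cdot|$ is the Euclidean norm.

The decoder has disjoint measurable decision regions that do not depend on $\gamma$. A received vector lying in none of them counts as an error. Let $\Omega_i$ be the region of $\bs_i$, translated so that $\bs_i$ is the origin. The conditional and average SER are
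\begin{equation}
\label{eq:ser}
P_{ei}(\gamma)=\Pr\{\bz\notin\sqrt{\gamma}\,\Omega_i\},\qquad
P_e(\gamma)=\sum_i\Pr\{\bs=\bs_i\}P_{ei}(\gamma).
\end{equation}

\begin{defn}
A region $\Omega_i$ is \textit{center-convex} (star-shaped) if $c\,\Omega_i\subset\Omega_i$ for all $0\le c\le1$.
\end{defn}

The Voronoi regions of the ML decoder have this property. Let $d_{\min,i}$ and $d_{\max,i}$ be the infimum and supremum of $|\bx|$ over the boundary of $\Omega_i$, and put $d_{\min}=\min_i d_{\min,i}$, $d_{\max}=\max_i d_{\max,i}$. Each point is assumed to be interior to its own region, so that $d_{\min}>0$, while $d_{\max}=\infty$ is allowed. Every result below holds for an individual $P_{ei}$ as well, with $d_{\min,i}$ and $d_{\max,i}$ in place of $d_{\min}$ and $d_{\max}$.

The noise enters the results through the function
\begin{equation}
\label{eq:h}
h(\bx)=|\bx|^{n-2}f(\bx),\qquad \bx\ne\boldsymbol{0}.
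\end{equation}
The noise power density of \cite{Loyka-13} is the joint density $f_{p,\btheta}$ of $p=|\bz|^2$ and the spherical angles $\btheta$ of $\bz$. It equals $h$ times a factor that depends only on $\btheta$ and is positive almost everywhere. Thus, their hypothesis that $f_{p,\btheta}$ is non-increasing in $p$ says that $h$ is non-increasing along rays from the origin, and we use it in this form.

\section{Convexity of Symbol Error Rates}

For comparison, we first recall the proof in \cite{Loyka-13}. It passes to spherical coordinates with their Jacobian, describes $\Omega_i$ by its radius $R_i(\btheta)$ in each direction, and writes
\[
P_{ei}(\gamma)=1-\int\!\!\int_0^{\gamma R_i^2(\btheta)}f_{p,\btheta}(p,\btheta)\,dp\,d\btheta .
\]
The sign of $P_{ei}''$ is then read off by differentiating twice under the outer integral. This last step requires a differentiable density. It also requires a justification when $R_i$ is unbounded or infinite, as it is for the outer points of a constellation under ML decoding. None of these steps occurs in our proof.

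\subsection{Convexity in SNR/Signal Power}

We start with the Gaussian statement. An inflection point is understood as a point where $P_e''$ changes sign.

\begin{thm}[cf. Theorem 2 in \cite{Loyka-13}]
\label{thm:awgn}
In the AWGN channel, the SER of any decoder with center-convex regions, and of the ML decoder in particular, has the following properties:
\begin{itemize}
\item It is strictly convex for
\begin{equation}
\label{eq:high}
\gamma\ge(n-2)/d_{\min}^2,
\end{equation}
and hence at every SNR if $n\le2$.
\item It is strictly concave for
\begin{equation}
\label{eq:low}
\gamma\le(n-2)/d_{\max}^2.
\end{equation}
\item If $n\ge3$ and $d_{\max}<\infty$, it has an odd number of inflection points, all lying between these two bounds.
\item Neither bound can be improved in general.
\end{itemize}
\end{thm}
\begin{IEEEproof}
Given in Appendix \ref{app:awgn}.
\end{IEEEproof}

The proviso in the third item says that the low SNR regime \eqref{eq:low} is non-empty. It is left implicit in \cite{Loyka-13} and cannot be dropped: in every dimension, two antipodal unit vectors under ML decoding have $P_e'(\gamma)=-e^{-\gamma/2}/\sqrt{8\pi\gamma}$, so there is no inflection point.

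Both bounds come from the following theorem, which is the main result of \cite{Loyka-13}.

\begin{thm}[cf. Theorem 3 in \cite{Loyka-13}]
\label{thm:main}
Let the decision regions be center-convex and let the noise density $f$ be arbitrary. If $h$ is non-increasing along rays within the annulus
\begin{equation}
\label{eq:annulus}
\gamma_1d_{\min}^2\le|\bx|^2\le\gamma_2d_{\max}^2,
\end{equation}
then $P_e(\gamma)$ is convex on $[\gamma_1,\gamma_2]$. If $h$ is non-decreasing along rays there, then $P_e(\gamma)$ is concave on $[\gamma_1,\gamma_2]$.
\end{thm}
\begin{IEEEproof}
Given in Appendix \ref{app:main}.
\end{IEEEproof}

The proof shows where $n-2$ comes from. When the SNR is multiplied by $\lambda$, the volume of a shell grows by $\lambda^{n/2}$ and the SNR step grows by $\lambda$. The noise density has to make up the remaining factor $\lambda^{(n-2)/2}$, and monotonicity of $h$ says precisely that it does.

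The theorem also covers error rates that are not differentiable. For instance, planar noise that is uniform on a disc, with circular decision regions, gives a piecewise linear $P_e$ with a corner.

Theorem 3 in \cite{Loyka-13} includes a statement at a single SNR as well. This one does need some regularity, which is implicit there, and we take the usual assumption of a continuous derivative.\footnote{Mere existence of the radial derivative is not enough. Take $n=2$ and unit discs as regions. Near the unit circle, let $f=c\,[1+\mathrm{sgn}(v)\,\phi(\theta/|v|)]$, with $f=c$ on the circle itself. Here $c>0$ is small, $v=|\bx|^2-1$, $\theta\in(-\pi,\pi]$ is the polar angle, and $0\le\phi\le1$ is a smooth non-zero function supported on $[1,2]$. The radial derivative of $h=f$ vanishes at every point of the circle, yet $P_e''(1)=-\frac{c}{2}\int\phi<0$.}

\begin{cor}
\label{cor:point}
Fix $\gamma$, and let the radial derivative of $h$ be continuous in a neighborhood of the annulus $\gamma d_{\min}^2\le|\bx|^2\le\gamma d_{\max}^2$. If it is non-positive on this annulus, then $P_e''(\gamma)\ge0$ whenever $P_e''(\gamma)$ exists. The same holds with both signs reversed.
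\end{cor}
\begin{IEEEproof}
Given in Appendix \ref{app:point}.
\end{IEEEproof}

\subsection{Convexity in Signal Amplitude and Noise Power}

A geometric progression remains geometric when raised to a power, so the same shells serve for other variables. Let $u=\gamma^{\alpha/2}$ with $\alpha\ne0$. The choices $\alpha=2$, $1$ and $-2$ give the SNR, the signal amplitude and the noise power, respectively.

\begin{thm}
\label{thm:alpha}
Theorem \ref{thm:main} holds for convexity and concavity in $u$, over the range that corresponds to $\gamma\in[\gamma_1,\gamma_2]$, when $h$ is replaced by $h_\alpha(\bx)=|\bx|^{n-\alpha}f(\bx)$.
\end{thm}
\begin{IEEEproof}
Given in Appendix \ref{app:alpha}.
\end{IEEEproof}

\subsection{Convexity under Spherically-Invariant Noise}

Spherically-invariant noise is a standard Gaussian vector multiplied by an independent random variable $\sigma>0$. The AWGN channel is the case $\sigma=1$.

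\begin{cor}
\label{cor:sirp}
Let the regions be center-convex and the noise spherically-invariant with $\sigma_1\le\sigma\le\sigma_2$. As a function of $u$, the SER is
\begin{equation}
\text{convex for }\ \gamma d_{\min}^2\ge(n-\alpha)\sigma_2^2,\qquad
\text{concave for }\ \gamma d_{\max}^2\le(n-\alpha)\sigma_1^2 .
\end{equation}
If $n\le\alpha$, it is convex everywhere, whatever the distribution of $\sigma$.
\end{cor}
\begin{IEEEproof}
With $r=|\bx|$, the function $h_\alpha$ is a non-negative mixture of the functions $r^{n-\alpha}e^{-r^2/2\sigma^2}$. Each of them increases for $r^2\le(n-\alpha)\sigma^2$ and decreases for $r^2\ge(n-\alpha)\sigma^2$. Now apply Theorem \ref{thm:alpha}.
\end{IEEEproof}

This yields at once the constants $n-2$, $n-1$ and $n+2$ found in \cite{Loyka-13} for the SNR, the signal amplitude and the noise power.

\section{Conclusion}

The SER convexity theorem of \cite{Loyka-13} has been reduced to a comparison between a shell and its scaled copy. Center-convexity makes the error events nested, and monotonicity of the noise power density orders the slopes of the error rate along any geometric progression of SNR values. The argument is specific to symbol errors. The number of bit errors need not be monotone along a ray, and the separate results of \cite{Loyka-10}, \cite{Loyka-13} on bit error rates are not addressed here.

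\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

By \eqref{eq:ser}, it suffices to treat one region, so write $\Omega=\Omega_i$ and $P=P_{ei}$. Take $a<b$ in $[\gamma_1,\gamma_2]$ and an integer $m\ge2$. Define a geometric grid from $t_0=a$ to $t_m=b$, and the corresponding shells, by
\[
\lambda=(b/a)^{1/m},\qquad t_k=a\lambda^k,\qquad
S_k=\sqrt{t_k}\,\Omega\setminus\sqrt{t_{k-1}}\,\Omega\quad(1\le k\le m).
\]
Since $\Omega$ is center-convex, $\sqrt{t}\,\Omega$ grows with $t$. Hence $P$ is non-increasing and $P(t_{k-1})-P(t_k)=\int_{S_k}f$. All shells lie in the annulus \eqref{eq:annulus}, because for $\bx\in S_k$ the segment from $\bx/\sqrt{t_k}\in\Omega$ to $\bx/\sqrt{t_{k-1}}\notin\Omega$ meets the boundary of $\Omega$.

For $k<m$ we have $S_{k+1}=\sqrt{\lambda}\,S_k$, so the hypothesis gives $h(\sqrt{\lambda}\,\bx)\le h(\bx)$ on $S_k$. Therefore
\begin{equation}
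\label{eq:key}
\int_{S_{k+1}}f(\bx)\,d\bx=\lambda^{n/2}\int_{S_k}f(\sqrt{\lambda}\,\bx)\,d\bx\le\lambda\int_{S_k}f(\bx)\,d\bx .
\end{equation}
As $t_{k+1}-t_k=\lambda(t_k-t_{k-1})$, this says that
\begin{equation}
\label{eq:slopes}
\frac{P(t_k)-P(t_{k-1})}{t_k-t_{k-1}}\le\frac{P(t_{k+1})-P(t_k)}{t_{k+1}-t_k}.
\end{equation}
The polygon through the points $(t_k,P(t_k))$ is thus convex, and lies below the chord $L$ of $P$ over $[a,b]$. For $\gamma\in[t_{k-1},t_k]$, we get $P(\gamma)\le P(t_{k-1})\le L(t_{k-1})$. Letting $m\to\infty$ with $\gamma$ fixed gives $P(\gamma)\le L(\gamma)$, so $P$ is convex.

If $h$ is non-decreasing, then \eqref{eq:key} and \eqref{eq:slopes} are reversed, and $P(\gamma)\ge P(t_k)\ge L(t_k)$ gives concavity. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:awgn}}
\label{app:awgn}

Here $h$ is proportional to $r^{n-2}e^{-r^2/2}$ with $r=|\bx|$, which increases for $r^2\le n-2$ and decreases for $r^2\ge n-2$. Theorem \ref{thm:main} gives convexity under \eqref{eq:high} and concavity under \eqref{eq:low}.

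For the remaining claims, note that
\[
P_{ei}(\gamma)=\Big(\frac{\gamma}{2\pi}\Big)^{n/2}\int_{\mathbb{R}^n\setminus\Omega_i}e^{-\gamma|\bx|^2/2}\,d\bx
\]
is a power of $\gamma$ times a Laplace transform, so $P_e$ is analytic for $\gamma>0$. It is positive, since the complement of each region contains another region. It tends to $0$ as $\gamma\to\infty$, since $d_{\min}>0$. Hence $P_e$ is not affine, and the zeros of $P_e''$ are isolated. The convexity and concavity are therefore strict.

If $n\ge3$ and $d_{\max}<\infty$, the two bounds enclose a compact interval of $(0,\infty)$. The function $P_e''$ has finitely many zeros in it, is negative just to its left and is positive just to its right. So $P_e''$ changes sign an odd number of times.

For sharpness, only $n\ge3$ needs consideration. As in \cite{Loyka-13}, let all regions be balls of radius $d$. Then $d_{\min}=d_{\max}=d$, so $P_e$ is strictly concave below $(n-2)/d^2$ and strictly convex above it, and neither bound can be moved. The constant $n-2$ is also sharp for the conditional SER of the ML decoder: placing the other points densely on a sphere around $\bs_i$ brings $d_{\max,i}/d_{\min,i}$ arbitrarily close to $1$. \hfill$\blacksquare$

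\subsection{Proof of Corollary \ref{cor:point}}
\label{app:point}

Add $\varepsilon|\bx|^{-n-2}$ to $f$, where $\varepsilon>0$. By scaling, this adds $\varepsilon C/t$ to $P_e(t)$, where
\[
C=\sum_i\Pr\{\bs=\bs_i\}\int_{\mathbb{R}^n\setminus\Omega_i}|\bx|^{-n-2}\,d\bx<\infty .
\]
It also adds $\varepsilon|\bx|^{-4}$ to $h$, which makes the radial derivative strictly negative on the given annulus. The one or two spheres bounding this annulus are compact, so by continuity the derivative stays negative on a slightly wider one.

The derivation of \eqref{eq:slopes} uses neither the sign nor the total mass of $f$. It therefore applies to $P_e(t)+\varepsilon C/t$ on the grid $\gamma/\lambda,\gamma,\lambda\gamma$ for all $\lambda>1$ close to $1$. Letting $\lambda\to1$, Taylor's formula gives $P_e''(\gamma)+2\varepsilon C/\gamma^3\ge0$. Now let $\varepsilon\to0$. For the reversed statement, take $\varepsilon<0$. \hfill$\blacksquare$

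\subsection{Proof of Theorem \ref{thm:alpha}}
\label{app:alpha}

Use the grid and shells of Appendix \ref{app:main}, and put $u_k=t_k^{\alpha/2}$. If $h_\alpha$ is non-increasing, then \eqref{eq:key} holds with $\lambda^{\alpha/2}$ in place of $\lambda$ on the right. Since $|u_{k+1}-u_k|=\lambda^{\alpha/2}|u_k-u_{k-1}|$, the absolute slopes of the polygon through the points $(u_k,P(t_k))$ do not increase with $k$.

For $\alpha>0$, the slopes are non-positive and $u_k$ increases. For $\alpha<0$, they are non-negative and $u_k$ decreases. In both cases the polygon is convex, and the limit $m\to\infty$ is taken as before. If $h_\alpha$ is non-decreasing, the inequalities are reversed and concavity follows. \hfill$\blacksquare$

\end{document}
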